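\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{propo}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\newtheorem{remar}[theor]{Remark}

\numberwithin{equation}{section}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rH}{\mathrm{H}}

\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
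\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Classification of the deformations of the Pin osp dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent work has deformed the Howe dual pair $(\Pin(d),\osp(N|2n))$ by the Dunkl operators of a real reflection group $G$ when $n=1$ and $N\leq2$. We settle all other cases. Nothing deforms for $n\geq2$. For $n=1$ and $N\geq3$, a deformation exists precisely on those isotypic components for the double cover of $G$ on which one explicit linear condition holds, and it is unique up to conjugation. For every irreducible $G$ this yields a dual pair with the exceptional Lie superalgebra $D(2,1;\zeta)$. It also yields deformed pairs with $\osp(3|2)$ for $E_6,E_7,E_8$, with $\osp(6|2)$ for $F_4$ and with $\osp(7|2)$ for $H_4$. We list the possible $N$ for each irreducible $G$, determine the associated graded algebra of each supercentralizer, and prove the Howe correspondence for generic parameters.
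\end{abstract}

\maketitle

\section{Introduction}

Recently Oste~\cite{Os}, continuing~\cite{DOV}, determined the supercentralizer of the Dunkl realization of $\osp(1|2)$, and named as a further goal its relation with the Howe dual pair $(\Pin(d),\osp(2m+1|2n))$. Three of the pairs $(\Pin(d),\osp(N|2n))$ have so far been deformed inside a rational Cherednik algebra tensored with a Clifford algebra. They have $n=1$, and $N=0$~\cite{He,FH,CDM}, $N=1$~\cite{OSS,DOV,Os,CDO} or $N=2$~\cite{CDM}. The purpose of this paper is to find all deformations of all the other pairs, together with their supercentralizers and their Howe correspondence.

We allow an arbitrary formal deformation of the crossed product of the Weyl algebra with a reflection group $G$, an arbitrary deformation of the Lie superalgebra, and corrections of any degree to its generators. For $n\geq2$ nothing deforms. For $n=1$ and $N\geq3$ the pair never survives in the whole algebra, but it can survive on an isotypic component for the double cover of $G$. Theorem~\ref{t:main} shows that this happens if and only if the polynomial
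\[
v\longmapsto\sum_{\alpha>0}\kappa_\alpha\,B(\alpha,v)^{N-2}\,t_\alpha
\]
vanishes on the component, or $N=4$ and it is a scalar multiple of $B(v,v)$. Here $\kappa$ is the Dunkl parameter and $t_\alpha$ lifts the reflection in the root $\alpha$. A nonzero multiple turns $\osp(4|2)$ into the exceptional Lie superalgebra $D(2,1;\zeta)$.

Theorem~\ref{t:table} lists the values of $N$ that occur for each irreducible $G$. In particular, for $m\geq1$ and $d\geq3$, the pairs $(\Pin(d),\osp(2m+1|2n))$ that deform are those with $\osp(3|2)$, for an explicit list of groups, with $\osp(5|2)$, for $F_4$ and $H_4$, and with $\osp(7|2)$, for $H_4$. In all cases the supercentralizer is a flat deformation of the classical one, at every value of the parameter (Theorem~\ref{t:cent}). For generic values, the isotypic component of the spinor-valued polynomials decomposes without multiplicities (Theorem~\ref{t:howe}).

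The ground field is $\bC$, and $i$ is the imaginary unit. The bracket $[\cdot,\cdot]$ in an associative superalgebra is the supercommutator, $|w|$ is the parity of $w$, and $\Cent$ stands for the supercentralizer. Formal deformations are flat and complete over $\bC[[\hbar]]$, and their isomorphisms reduce to the identity modulo $\hbar$. From now on $N\geq3$.

\section{Lie superalgebras}

\subsection{\texorpdfstring{$\osp(N|2)$ and $D(2,1;\zeta)$}{osp(N|2) and D(2,1)}}

Let $\fg_{\bar0}=\fr{sl}(2)\oplus\fr{so}(N)$ be spanned by a standard triple $H,E^\pm$ and by elements $J_{ab}=-J_{ba}$, where $1\leq a,b\leq N$. Let $\fg_{\bar1}\cong\bC^2\otimes\bC^N$ be the $\fg_{\bar0}$-module with basis $F_a^\pm$ and
\begin{equation}\label{e:even}
\begin{gathered}
[H,F_a^\pm]=\pm F_a^\pm,\qquad [F_a^\pm,E^\mp]=F_a^\mp,\qquad [F_a^\pm,E^\pm]=0,\\
[J_{ab},F_c^\pm]=\delta_{bc}F_a^\pm-\delta_{ac}F_b^\pm .
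\end{gathered}
\end{equation}
If $N=4$, let $\eta$ be a scalar and put $J^*_{ab}=J_{a'b'}$ whenever $(a,b,a',b')$ is an even permutation, with $J^*_{aa}=0$. If $N\neq4$, we always take $\eta=0$ and $J^*_{ab}=0$. Define $\fg(\eta)=\fg_{\bar0}\oplus\fg_{\bar1}$ by
\begin{equation}\label{e:odd}
[F_a^\pm,F_b^\pm]=\pm2\delta_{ab}E^\pm,\qquad [F_a^-,F_b^+]=\delta_{ab}H+J_{ab}+\eta J^*_{ab}.
\end{equation}
Then $\fg(0)=\osp(N|2)$. For $N=4$ the even part is a sum of three copies of $\fr{sl}(2)$, and the three components of the bracket~\eqref{e:odd} are in the ratio $(-2:1+\eta:1-\eta)$. These numbers add up to zero, so $\fg(\eta)$ is a Lie superalgebra, see~\cite{Sch}. For $\eta\neq\pm1$ it is the simple Lie superalgebra $D(2,1;\zeta)$ with $\zeta=(1+\eta)/(1-\eta)$.

We need the following standard fact.

\begin{lemma}\label{l:lie}
Every formal deformation of $\osp(N|2)$ is isomorphic to $\fg(\eta)$ for some $\eta\in\hbar\,\bC[[\hbar]]$, with $\eta=0$ unless $N=4$.
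\end{lemma}
\begin{proof}
As $\fg_{\bar0}$ is semisimple, Whitehead's lemmas allow us to assume that $\fg_{\bar0}$ and its action on $\fg_{\bar1}$ are undeformed. By Schur's lemma, an equivariant map $S^2\fg_{\bar1}\to\fg_{\bar0}$ has the form
\[
[F_a^\pm,F_b^\pm]=\pm2p\,\delta_{ab}E^\pm,\qquad [F_a^-,F_b^+]=p\,\delta_{ab}H+qJ_{ab}+q'J^*_{ab}.
\]
The Jacobi identity $[[F_1^+,F_1^+],F_2^-]=2[F_1^+,[F_1^+,F_2^-]]$ gives $p=q$. Since $p\equiv1$ modulo $\hbar$, we can rescale $\fg_{\bar1}$ by $p^{-1/2}$.
\end{proof}

\subsection{Realization and centralizer}\label{s:complex}

For $\osp(1|2)$, the supercentralizer is the image of the centralizer of the even part under a projector~\cite{Os}. For $\fg=\fg(\eta)$, finite-dimensional modules are not completely reducible, and we use a complex instead.

Let $\fg$ be realized in a superalgebra $A$ with an exhaustive filtration by finite-dimensional subspaces $A_{\leq j}$, zero for $j<0$. Assume that the adjoint action of $\fg_{\bar0}$ preserves $A_{\leq j}$ and that $[\fg_{\bar1},A_{\leq j}]\subset A_{\leq j+1}$. Let $C^q$ be the space of $\fg_{\bar0}$-equivariant homogeneous polynomial maps $f\colon\fg_{\bar1}\to A$ of degree $q$, and put
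\[
(\partial f)(\xi)=[\xi,f(\xi)].
\]
Then $(\partial^2f)(\xi)=\frac12[[\xi,\xi],f(\xi)]$, which vanishes by equivariance because $[[\xi,\xi],\xi]=0$. This is the relative Chevalley--Eilenberg complex, and $\rH^0(C)=\Cent_A(\fg)$. It is filtered by the subcomplexes $C_{\leq j}$, where $C^q_{\leq j}$ consists of the maps with values in $A_{\leq j+q}$. By complete reducibility for $\fg_{\bar0}$, the complex $\gr C$ consists of the equivariant maps with values in $\gr A$.

\begin{propo}\label{p:filtered}
If $\rH^1(\gr C)=0$, then $\rH^1(C)=0$ and $\gr\Cent_A(\fg)=\rH^0(\gr C)$.
\end{propo}
\begin{proof}
The symbol of a cocycle in $C^1_{\leq j}$ is a coboundary. Subtracting a lift and using induction on $j$, we see that every such cocycle lies in $\partial C^0_{\leq j}$. Now let $w\in C^0_{\leq j}$ lift an element of $\rH^0(\gr C)$. Then $\partial w\in C^1_{\leq j-1}$, so $\partial w=\partial w'$ with $w'\in C^0_{\leq j-1}$. The element $w-w'$ lies in $\Cent_A(\fg)$ and has the required symbol. The opposite inclusion is clear.
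\end{proof}

\section{Dunkl realization}

\subsection{Reflection group}

Let $(V,B)$ be the complexification of Euclidean $d$-space, with a fixed real orthonormal basis. Let $G\neq1$ be a finite real reflection group acting on $V$. We scale its roots to unit length, and write $R$ for the set of roots, $R_+$ for a positive system and $s_\alpha$ for the reflection in $\alpha$. Sums over $\alpha$ run over $R_+$.

For a $G$-invariant function $\kappa$ on $R$, the rational Cherednik algebra $H_\kappa$ is generated by $G$ and two copies of $V$, with bases $x_p$ and $y_p$. The group acts on both copies by conjugation, and
\begin{equation}\label{e:RC}
[x_p,x_q]=0=[y_p,y_q],\qquad [y_p,x_q]=\delta_{pq}+2\sum_\alpha\kappa_\alpha\,\alpha_p\alpha_q\,s_\alpha .
\end{equation}
The ordered monomials $x^\mu y^\nu g$ form a basis, the PBW basis~\cite{EG}. We have $H_0=\ca W\rtimes G$, where $\ca W$ is the Weyl algebra. By~\cite{He}, the elements
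\begin{equation}\label{e:sl2}
E^+=\frac12\sum_px_p^2,\qquad E^-=-\frac12\sum_py_p^2,\qquad H=\sum_px_py_p+\frac d2+\sum_\alpha\kappa_\alpha s_\alpha
\end{equation}
span a copy of $\fr{sl}(2)$, whose adjoint action on the $x_p$ and $y_p$ does not depend on $\kappa$. Note that $2H=\sum_p(x_py_p+y_px_p)$.

\subsection{Clifford algebra and double cover}

Let $\ca C$ be the Clifford algebra of $V\otimes\bC^N$. It has odd generators $\gamma^a_u$, linear in $u\in V$, with $[\gamma^a_u,\gamma^b_v]=2\delta_{ab}B(u,v)$. We write $\gamma^a_p$ when $u$ is the $p$th basis vector. Put $A_\kappa=H_\kappa\otimes\ca C$. The group $G$ acts on $A_\kappa$ by conjugation on $H_\kappa$ and by $g\cdot\gamma^a_u=\gamma^a_{gu}$. For $\alpha\in R$, define
\begin{equation}\label{e:t}
t_\alpha=i^{N(N-1)/2}\,s_\alpha\,\gamma^1_\alpha\gamma^2_\alpha\dotsm\gamma^N_\alpha ,
\end{equation}
and let $\ca T$ be the subalgebra generated by these elements. For a single copy of $V$ this would be the algebra $\rho(\bC[\widetilde G])$ of~\cite{Os}. A check on generators gives, for homogeneous $w\in A_\kappa$,
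\begin{equation}\label{e:conj}
t_\alpha\,w\,t_\alpha^{-1}=(-1)^{N|w|}\,s_\alpha\cdot w .
\end{equation}
Hence $\ca T$ supercommutes with all $G$-invariant elements, and
\begin{equation}\label{e:trel}
t_\alpha^2=1,\qquad t_{-\alpha}=(-1)^Nt_\alpha,\qquad t_\alpha t_\beta t_\alpha=(-1)^Nt_{s_\alpha\beta}.
\end{equation}

\begin{lemma}\label{l:T}
The algebra $\ca T$ is semisimple and is presented by~\eqref{e:trel}. The multiplication map $\ca C\otimes\ca T\to\bC[G]\otimes\ca C$ is bijective.
\end{lemma}
\begin{proof}
Without the signs, \eqref{e:trel} is the usual presentation of $G$ on all its reflections. So the algebra presented by~\eqref{e:trel} is spanned by a finite group and has dimension at most $|G|$. On the other hand, for each $g\in G$ the algebra $\ca T$ contains an element $g\,c_g$ with $c_g\in\ca C$ invertible. All the claims follow.
\end{proof}

Thus $\ca T\cong\bC[G]$ for even $N$, while for odd $N$ the $\ca T$-modules are the spin representations of the double cover of $G$. The letter $e$ will always denote a nonzero even central idempotent of $\ca T$. It projects onto a sum of isotypic components.

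\subsection{Lie superalgebra realizations}

Next to~\eqref{e:sl2}, consider the $G$-invariant elements
\begin{equation}\label{e:real}
F_a^+=\frac1{\sqrt2}\sum_px_p\gamma^a_p,\qquad F_a^-=\frac1{\sqrt2}\sum_py_p\gamma^a_p,\qquad J_{ab}=\frac12\sum_p\gamma^a_p\gamma^b_p\quad(a\neq b).
\end{equation}
The $F_a^-$ are $N$ anticommuting Dunkl--Dirac operators. For every $\kappa$, the elements~\eqref{e:sl2} and~\eqref{e:real} satisfy the relations of $\fg_{\bar0}$, the relations~\eqref{e:even} and the first relation in~\eqref{e:odd}. Since $[y_p,x_q]$ is symmetric in $p$ and $q$, also $[F_a^-,F_a^+]=H$. However, for $a\neq b$,
\begin{equation}\label{e:K}
[F_a^-,F_b^+]=\frac12\sum_{p,q}[y_p,x_q]\gamma^a_p\gamma^b_q=J_{ab}+K_{ab},\qquad K_{ab}=\sum_\alpha\kappa_\alpha s_\alpha\gamma^a_\alpha\gamma^b_\alpha .
\end{equation}

\begin{defin}\label{d:adm}
The pair $(\kappa,e)$ is \emph{admissible}, with parameter $\eta$, if
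\begin{equation}\label{e:adm}
\sum_\alpha\kappa_\alpha\,B(\alpha,v)^{N-2}\,t_\alpha e=\frac\eta2\,B(v,v)\,e\qquad\text{for all }v\in V.
\end{equation}
As always, $\eta=0$ unless $N=4$.
\end{defin}

The condition is linear in $(\kappa,\eta)$. In this subsection $\kappa$ and $\eta$ may take values in $\bC$ or in $\bC[[\hbar]]$.

The element $iJ_{12}\in\ca C$ is half the sum of the commuting involutions $i\gamma_p^1\gamma_p^2$. Its largest eigenvalue is $d/2$, with spectral projector
\[
\pi=\prod_p\tfrac12(1+i\gamma^1_p\gamma^2_p).
\]
Being a polynomial in $J_{12}$, the element $\pi$ commutes with $\ca T$ and does not depend on the orthonormal basis. So $i\gamma^1_\alpha\gamma^2_\alpha\pi=\pi$ for all $\alpha$, and
\begin{equation}\label{e:Kpi}
iK_{12}\,\pi=\sum_\alpha\kappa_\alpha s_\alpha\,\pi .
\end{equation}

\begin{lemma}\label{l:K}
The following are equivalent.
\begin{enumerate}
\item The pair $(\kappa,e)$ is admissible with parameter $\eta$.
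\item $K_{ab}\,e=\eta J^*_{ab}\,e$ for all $a\neq b$.
\item $(K_{12}-\eta J^*_{12})\,e\,\pi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{e:t}, we have $s_\alpha\gamma^1_\alpha\gamma^2_\alpha=c\,\gamma^3_\alpha\dotsm\gamma^N_\alpha\,t_\alpha$, where $c\neq0$ depends only on $N$, and $c=1$ for $N=4$. Therefore
\[
(K_{12}-\eta J^*_{12})\,e=c\sum_{p_3,\dotsc,p_N}\gamma^3_{p_3}\dotsm\gamma^N_{p_N}\,\tau_{p_3\dotsm p_N},
\]
where $\tau$ is the symmetric $\ca T$-valued tensor that polarizes the difference of the two sides of~\eqref{e:adm}. The same formula holds after an even permutation of the upper indices, and $K_{ab}=-K_{ba}$. So (1) implies (2), which implies (3). The elements $\gamma^3_{p_3}\dotsm\gamma^N_{p_N}\pi$ are linearly independent in $\ca C$, and $\pi$ commutes with $\ca T$. Hence (3) implies $\tau=0$, by Lemma~\ref{l:T}.
\end{proof}

\begin{propo}\label{p:real}
If $(\kappa,e)$ is admissible with parameter $\eta$, then the elements~\eqref{e:sl2} and~\eqref{e:real}, multiplied by $e$, define a realization $\psi_\kappa\colon\fg(\eta)\to eA_\kappa e$.
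\end{propo}
\begin{proof}
These elements commute with $e$. The only relation left to verify follows from~\eqref{e:K} and Lemma~\ref{l:K}.
\end{proof}

\begin{examp}\label{x:four}
Let $G$ act irreducibly on $V$, let $N=4$, and let $e$ be the projector onto the trivial representation of $\ca T\cong\bC[G]$. By Schur's lemma, every $\kappa$ is admissible, with $\eta=\frac2d\sum_\alpha\kappa_\alpha$. For constant $\kappa$ this is $\kappa$ times the Coxeter number. As $\kappa$ varies, every simple $D(2,1;\zeta)$ occurs.
\end{examp}

\begin{remar}
On an isotypic component, $E^-$ is a matrix Calogero--Moser Hamiltonian, and the $F^-_a$ are supercharges for it. Calogero--Moser systems with $D(2,1;\zeta)$ symmetry were constructed earlier from solutions of the WDVV equations~\cite{Wy,AF}, and Example~\ref{x:four} should be regarded as their counterpart in the Cherednik algebra. Systems with arbitrary $N$ appear in~\cite{KLS}, but they use of the order of $Nd^2$ Clifford generators, against the $Nd$ of the dual pair.
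\end{remar}

\subsection{Deformations}

We now show that Proposition~\ref{p:real} misses nothing. Let $\ca W_n$ be the Weyl algebra of $V\otimes\bC^{2n}$. The quadratic $\rO(d)$-invariants give the classical realization $\psi_0$ of $\osp(N|2n)$ in $\ca W_n\otimes\ca C$~\cite{Ho,CW}. It supercommutes with $\ca T\subset(\ca W_n\rtimes G)\otimes\ca C$.

\begin{defin}
A \emph{deformation} of the pair $(\Pin(d),\osp(N|2n))$ over $(G,e)$ consists of a formal deformation $\ca H$ of $\ca W_n\rtimes G$, a formal deformation $\tilde\fg$ of $\osp(N|2n)$, an even idempotent $\tilde e\in\ca H\otimes\ca C$ lifting $e$, and a homomorphism of Lie superalgebras
\[
\phi\colon\tilde\fg\to\tilde e\,(\ca H\otimes\ca C)\,\tilde e
\]
lifting $e\psi_0$. It is \emph{trivial} if $\ca H$ is a trivial deformation.
\end{defin}

We use two known facts, see~\cite{AFLS} and~\cite[Section~2]{EG}. For a finite symplectic group, the dimension of the second Hochschild cohomology of its crossed product with the Weyl algebra is the number of conjugacy classes of elements whose fixed space has codimension two. The symplectic reflection algebras form the universal formal deformation of this crossed product. When $\kappa$ takes values in $\hbar\,\bC[[\hbar]]$, we write $\widehat H_\kappa$ and $\widehat A_\kappa$ for the $\hbar$-adic completions.

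\begin{theor}\label{t:main}
For $n\geq2$, every deformation of $(\Pin(d),\osp(N|2n))$ is trivial. For $n=1$, every deformation over $(G,e)$ has $\ca H\cong\widehat H_\kappa$ and $\tilde\fg\cong\fg(\eta)$, where $(\kappa,e)$ is admissible with parameter $\eta$. Conversely, every admissible pair with $\kappa\equiv0$ modulo $\hbar$ gives a deformation.
\end{theor}
\begin{proof}
The fixed space of $g\neq1$ in $V\otimes\bC^{2n}$ has codimension at least $2n$, with equality exactly for reflections. So $\ca W_n\rtimes G$ is rigid for $n\geq2$; this argument also covers $N\leq2$. The last claim is Proposition~\ref{p:real}.

Consider a deformation with $n=1$. By universality and Lemma~\ref{l:lie}, we may take $\ca H=\widehat H_\kappa$ and $\tilde\fg=\fg(\eta)$. Any two even idempotents lifting $e$ are conjugate, so we may take $\tilde e=e$.

On $\fg_{\bar0}$, we compare $\phi$ with the realization by $eH$, $eE^\pm$ and $eJ_{ab}$ from~\eqref{e:sl2} and~\eqref{e:real}, which exists for every $\kappa$. If the two agree modulo $\hbar^r$, the coefficient of $\hbar^r$ in their difference is a $1$-cocycle of $\fg_{\bar0}$ with values in the even part of $eA_0e$. This module is locally finite, so the cocycle is a coboundary, and conjugation by some $e+\hbar^rw$ removes it. In the limit we obtain a conjugate of $\phi$ that equals the standard realization on $\fg_{\bar0}$. We replace $\phi$ by this conjugate.

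In $\fg(\eta)$, put $\xi^\pm=F_1^\pm\mp iF_2^\pm$. By~\eqref{e:even} and~\eqref{e:odd},
\begin{equation}\label{e:xi}
[iJ_{12},\xi^+]=\xi^+,\qquad [H,\xi^-]=-\xi^-,\qquad [\xi^-,\xi^+]=2(H-iJ_{12}-i\eta J^*_{12}).
\end{equation}
The first relation gives $(iJ_{12}-\frac d2-1)\,\phi(\xi^+)\,\pi=0$. The first factor is invertible in $\ca C$, so
\[
\phi(\xi^+)\,\pi=0 .
\]
Let $I\subset\widehat A_\kappa$ be the closed left ideal generated by the $y_p$. It is topologically spanned by the monomials $x^\mu y^\nu gc$ with $\nu\neq0$, $g\in G$ and $c\in\ca C$. The adjoint action of $H$ multiplies $x^\mu y^\nu gc$ by $|\mu|-|\nu|$. So the second relation in~\eqref{e:xi} forces $\phi(\xi^-)\in I$, and then $\phi(\xi^-)\pi\in I$. Multiplying the third relation by $\pi$ on the right, we get
\[
2(H-iJ_{12}-i\eta J^*_{12})\,e\,\pi=\phi(\xi^+)\,\phi(\xi^-)\,\pi\in I .
\]
By~\eqref{e:sl2} and~\eqref{e:Kpi}, the left-hand side is congruent modulo $I$ to $2i(K_{12}-\eta J^*_{12})\,e\,\pi$. This element contains no $x_p$ or $y_p$, so it is zero. By Lemma~\ref{l:K}, the pair $(\kappa,e)$ is admissible with parameter $\eta$.
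\end{proof}

The map $\phi$ itself is determined in Corollary~\ref{c:unique}. For $e=1$, condition~\eqref{e:adm} forces $\kappa=0$, since $1$ and the $t_\alpha$ with $\alpha\in R_+$ are linearly independent. So the three known pairs are the only ones that deform in the whole algebra.

\subsection{Irreducible groups}

Since~\eqref{e:adm} is linear, a nontrivial deformation exists if and only if there is an admissible pair with a nonzero complex-valued $\kappa$. By a \emph{solution of level $N$} we mean such a $\kappa\neq0$, together with operators $t_\alpha$ on a nonzero space that satisfy~\eqref{e:trel} and
\begin{equation}\label{e:level}
\sum_\alpha\kappa_\alpha f(\alpha)\,t_\alpha=0\qquad\text{for all homogeneous polynomials $f$ of degree $N-2$}.
\end{equation}
In $\ca T$, the left-hand sides generate a $\bZ_2$-graded ideal. By Lemma~\ref{l:T}, a solution exists if and only if this ideal is proper for some $\kappa\neq0$, that is, if and only if there is an admissible pair with $\kappa\neq0$ and $\eta=0$.

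For a reducible group, \eqref{e:level} splits into the same conditions for the factors. Assume in this subsection that $G$ acts irreducibly on $V$.

\begin{lemma}\label{l:level}
\begin{enumerate}
\item If there is a solution of level $N\geq4$, then there is one of level $N-1$.
\item Suppose that for each $\alpha\in R_+$ some homogeneous polynomial of degree $k$ is nonzero at $\alpha$ and zero at all other positive roots. Then every solution has level at most $k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\gamma_u$ be the action of $u\in V$ on a module for the Clifford algebra of $V$. The ungraded tensor products $t_\alpha\otimes\gamma_\alpha$ satisfy~\eqref{e:trel} with $N-1$ in place of $N$. They satisfy~\eqref{e:level} in degree $N-3$, because $\gamma_\alpha$ is linear in $\alpha$.

For (2), suppose that $N-2\geq k$. Multiply the polynomial by a power of $B(\alpha,\cdot)$ and insert it in~\eqref{e:level}. This gives $\kappa_\alpha t_\alpha=0$ for every $\alpha$, so $\kappa=0$.
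\end{proof}

Level three is governed by nilpotent orbits. Let $G$ be of type $A$, $D$ or $E$, and let $N$ be odd. In the corresponding simple Lie algebra, call a nilpotent orbit \emph{toral} if the centralizer of its $\fr{sl}(2)$-triple is abelian. The Dynkin index of the orbit is $(h,h)/2$, where $h$ is the semisimple element of the triple and coroots have squared length two. We use the following result of Ciubotaru~\cite{Ci1}. There is a surjection $\Psi$ from the irreducible $\ca T$-modules onto the toral orbits such that the central element $U^2$, with $U=\sum_\alpha t_\alpha$, acts on $\sigma$ by the Dynkin index of $\Psi(\sigma)$.

\begin{propo}\label{p:three}
Let $G$ be of type $A$, $D$ or $E$. An irreducible $\ca T$-module $\sigma$ gives a solution of level three if and only if $\Psi(\sigma)$ has Dynkin index $|R_+|/3$. Such a module exists for $A_d$ if and only if $d+1$ is a triangular number, for $D_d$ if and only if $d$ is a square, and for each of $E_6$, $E_7$ and $E_8$.
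\end{propo}
\begin{proof}
We may take $\kappa=1$. For a suitable inner product the $t_\alpha$ are self-adjoint, and so are the elements $O_p=\sum_\alpha\alpha_pt_\alpha$. Condition~\eqref{e:level} says that all $O_p$ vanish, which is equivalent to $\sum_pO_p^2=0$.

Compare $\sum_pO_p^2=\sum_{\alpha,\beta}B(\alpha,\beta)t_\alpha t_\beta$ with $U^2$. The diagonal terms contribute $|R_+|$ to both. Orthogonal roots contribute to neither, because their lifts anticommute. Every other pair lies in a unique subsystem of type $A_2$, with positive roots $\alpha,\beta,\alpha+\beta$. Put $c=t_\alpha t_\beta+t_\beta t_\alpha$. Since $t_{\alpha+\beta}=-t_\alpha t_\beta t_\alpha=-t_\beta t_\alpha t_\beta$, the other two anticommutators equal $-c$. So the subsystem contributes $-c$ to $U^2$ and $-\frac32c$ to $\sum_pO_p^2$. Hence
\[
2\sum_pO_p^2=3U^2-|R_+|,
\]
which proves the first claim. For the data on nilpotent orbits below we refer to~\cite[Section~13.1]{Ca}.

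In type $A_d$, the toral orbits are the partitions $\lambda$ of $r=d+1$ into distinct parts, and the index is $\frac16\sum(\lambda_j^3-\lambda_j)$. The condition reads $\sum\lambda_j^3-r^2=0$. Adding a new largest part $p$ to a partition of $s$ increases the left-hand side by $p(p^2-p-2s)$, and $s\leq p(p-1)/2$. So the condition holds exactly for $\lambda=(k,k-1,\dotsc,1)$.

In type $D_d$, the toral orbits are the partitions of $r=2d$ into odd parts of multiplicity at most two, and the index is $\frac1{12}\sum(\lambda_j^3-\lambda_j)$. The condition reads $\sum\lambda_j^3-r^2+r=0$. Add a new largest part $p$, with multiplicity $m\in\{1,2\}$, to a partition of $s$. Then $s\leq(p-1)^2/2$, and the left-hand side increases by
\[
mp\,(p^2+1-mp-2s)\geq m(2-m)p^2\geq0 .
\]
So the condition holds exactly for $\lambda=(2k-1,2k-1,\dotsc,3,3,1,1)$, where $d=k^2$.

For $E_6$, $E_7$ and $E_8$, the orbits $D_4(a_1)$, $A_4+A_1$ and $E_8(a_7)$ are toral. Their indices are $12$, $21$ and $40$, while $|R_+|$ equals $36$, $63$ and $120$.
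\end{proof}

\begin{theor}\label{t:table}
Let $G$ act irreducibly on $V$ and let $N\geq3$. The pair $(\Pin(d),\osp(N|2))$ has a nontrivial deformation over $(G,e)$ for some $e$ exactly in the following cases.
\begin{center}
\begin{tabular}{l|l}
$G$ & $N$\\ \hline
$A_d$ & $4$, and also $3$ if $d+1$ is a triangular number\\
$D_d$, $d\geq4$ & $4$, and also $3$ if $d$ is a square\\
$B_d$ $(d\geq2)$, $E_6$, $E_7$, $E_8$, $H_3$ & $3,4$\\
$F_4$ & $3,4,5,6$\\
$H_4$ & $3,4,5,6,7$\\
$I_2(m)$, $m\geq5$ & $3,4,\dotsc,m$
\end{tabular}
\end{center}
\end{theor}
\begin{proof}
The value $N=4$ always occurs, by Example~\ref{x:four}. For the other values we must decide whether there is a solution of level $N$. By Lemma~\ref{l:level}(1), it is enough to find the largest level.

\emph{Types $A$, $D$, $E$.} The cubic $B(\alpha,v)(4B(\alpha,v)^2-B(v,v))$ isolates $\alpha$ in the sense of Lemma~\ref{l:level}(2), so $N\leq4$. Level three is Proposition~\ref{p:three}.

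\emph{Type $B_d$.} The cubics $v_pv_q(v_p\pm v_q)$ and $v_p(2v_p^2-B(v,v))$ isolate the roots, so $N\leq4$. There are two classes of reflections, so Example~\ref{x:four} with $\sum_\alpha\kappa_\alpha=0$ gives a solution of level four.

\emph{Type $F_4$.} The cubic above for types $A$, $D$, $E$, multiplied by $2B(\alpha,v)^2-B(v,v)$, isolates $\alpha$. So $N\leq6$. Take $\kappa=1$, with $t_\alpha=1$ on one class of roots and $t_\alpha=-1$ on the other. The sum of $B(\alpha,v)^4$ over either class is an invariant quartic. It is a multiple of $B(v,v)^2$, since the degrees of $F_4$ are $2,6,8,12$. Each class has twelve positive roots of unit length, so averaging over the sphere shows that the two multiples agree. This is a solution of level six.

\emph{Type $I_2(m)$.} A product of $m-1$ linear forms isolates a root, so $N\leq m$. Let $\alpha_j$, for $j\in\bZ/2m$, be the root obtained from $\alpha_0$ by $j$ rotations over one $2m$th of a full turn. Then $s_{\alpha_j}\alpha_l=\alpha_{2j-l+m}$, so the scalars $t_{\alpha_j}=(-1)^j$ satisfy~\eqref{e:trel} for $N=m$. On the unit circle, a polynomial of degree $m-2$ involves only frequencies of absolute value less than $m$. It is therefore orthogonal to $(-1)^j$ on the $2m$ roots. With $\kappa=1$, this is a solution of level $m$.

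\emph{Types $H_3$ and $H_4$.} The unit roots have coordinates in $\mathbb{Q}(\sqrt5)$. Let $\alpha'$ be the Galois conjugate of $\alpha$. Then $\alpha'$ is a unit vector and $(s_\alpha\beta)'=s_{\alpha'}\beta'$. So, in a module for the Clifford algebra of $V$, the operators $t_\alpha=\gamma_{\alpha'}$ satisfy~\eqref{e:trel} for odd $N$. We take $\kappa=1$.

The roots of $H_4$ form the binary icosahedral group inside the unit quaternions. On this group, the homogeneous polynomials of degree $k$ span the same space as the matrix coefficients of $(\bC^2)^{\otimes k}$. The McKay graph is the affine diagram of type $E_8$. The representations on which $-1$ acts trivially are at distances $0,2,4,6,6$ from the trivial one, so they all occur in $(\bC^2)^{\otimes6}$. Hence every even function on $R$ is the restriction of a sextic, and $N\leq7$. The map $\alpha\mapsto\alpha'$ is the second two-dimensional representation. It is at distance $7$, so it does not occur in $(\bC^2)^{\otimes5}$. Schur orthogonality gives $\sum_\alpha f(\alpha)\alpha'=0$ for all quintics $f$. So $t_\alpha=\gamma_{\alpha'}$ is a solution of level seven.

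For $H_3$, the tensor $\sum_\alpha\alpha\otimes\alpha'$ intertwines two inequivalent irreducible representations of $G$, so it is zero. This gives a solution of level three. Suppose there were one of level five. There are six planes that meet $R$ in a system of type $I_2(5)$, and the fifteen root lines are their pairwise intersections. A rotation $g\in G$ of order three permutes these planes in two cycles of length three. Let $\ell$ be a linear form defining one plane. The $g$-invariant cubic $\ell\,(g\ell)\,(g^2\ell)$ is nonzero on exactly three root lines, spanned by roots $\beta$, $g\beta$ and $g^2\beta$. Now~\eqref{e:level} gives $t_\beta+t_{g\beta}=-t_{g^2\beta}$. Squaring, we find that $w=t_\beta t_{g\beta}$ satisfies $w+w^{-1}=-1$. But $\beta$ and $g\beta$ lie in a common system of type $I_2(5)$, so $w^{10}=1$. This is a contradiction.
\end{proof}

\begin{remar}
For $N=4$, condition~\eqref{e:adm} says that a representation of $G$ extends to a rational Cherednik algebra, with $x_p$ and $y_p$ acting by zero. For $\eta=0$ the term $\delta_{pq}$ in~\eqref{e:RC} is to be omitted. Such representations were studied in~\cite{BT,Ci2} in connection with cuspidal families. We note that the three exceptional orbits in Proposition~\ref{p:three} are the special orbits of Lusztig's cuspidal families of $E_6$, $E_7$ and $E_8$. We have not listed all admissible $e$ for each entry of the table. For a given group, this is the finite linear problem~\eqref{e:adm}.
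\end{remar}

\section{Supercentralizers}

In this section $G$ is again arbitrary. For an admissible pair $(\kappa,e)$ with complex parameter $\eta$, put
\[
\ca Z_\kappa=\Cent_{eA_\kappa e}(\fg(\eta)).
\]
We first treat the invariants for $\fr{sl}(2)$, and then apply Proposition~\ref{p:filtered}.

\subsection{Invariants of \texorpdfstring{$\fr{sl}(2)$}{sl(2)}}

Let $P$ be the polynomial ring in commuting variables $x_p,y_p$. Identify $\ca C$ with $\bigwedge(V\otimes\bC^N)$ by antisymmetrization, and let $c_a^\pm$ be the coordinates on $\fg_{\bar1}$ dual to $F_a^\pm$. Consider the Koszul complex
\[
\ca K=\big(\bC[c]\otimes P\big)^{\fr{sl}(2)}\otimes\textstyle\bigwedge(V\otimes\bC^N),\qquad
\displaystyle\partial_0=\sum_{p,a}(c_a^+x_p+c_a^-y_p)\frac{\partial}{\partial\gamma^a_p},
\]
graded by the degree in the variables $c$. We write $S_\lambda$ for the Schur functor of a partition $\lambda$, and $\lambda'$ for the transposed partition.

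\begin{lemma}\label{l:koszul}
We have $\rH^1(\ca K)=0$, and
\[
\rH^0(\ca K)\cong\bigoplus_{j\geq0}\ \bigoplus_{\mu_1\leq j}S_{(j,j,\mu)}V\otimes S_{\mu'}\bC^N,
\]
where $\mu$ runs over partitions and the summands with a given $j$ have degree $2j$ in $P$.
\end{lemma}
\begin{proof}
We use the geometric method of Kempf, Lascoux and Weyman. Let $M_j$ be the part of $(\bC[c]\otimes P)^{\fr{sl}(2)}$ on which the degree in $P$ minus the degree in $c$ equals $2j$. It is a module over $S(V\otimes\bC^N)$, whose generators act by $c_a^+x_p+c_a^-y_p$, and we grade it by the degree in $c$. The complex $\ca K$ is the sum over $j\in\bZ$ of the Koszul complexes of the $M_j$. So
\[
\rH^q(\ca K)=\bigoplus_{j,r}\Tor_r(M_j,\bC)_{r+q}.
\]
For $j<0$ the module $M_j$ lives in degrees at least two and does not contribute when $q\leq1$. If $d=1$, then $M_0$ is free of rank one and $M_j=0$ for $j>0$, and we are done. So let $d\geq2$ and $j\geq0$.

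Let $0\to\ca U\to V\to\ca Q\to0$ be the tautological sequence on the Grassmannian $\Gr$ of two-dimensional quotients of $V$. Restricting a polynomial to the locus where $x$ and $y$ are independent gives an injective map of modules
\[
M_j\to\rH^0\big(\Gr,(\det\ca Q)^j\otimes S(\ca Q\otimes\bC^N)\big).
\]
By the Cauchy formula and Bott's theorem~\cite[Chapter~4]{We}, both sides are isomorphic to $\bigoplus_\lambda S_{\lambda+(j,j)}V\otimes S_\lambda\bC^N$, summed over partitions with at most two rows, and the bundle has no higher cohomology. So the map is an isomorphism, and~\cite[Theorem~5.1.2]{We} gives
\begin{align*}
\Tor_r(M_j,\bC)_{r+q}&=\rH^q\big(\Gr,(\det\ca Q)^j\otimes\textstyle\bigwedge^{r+q}(\ca U\otimes\bC^N)\big)\\
&=\bigoplus_{|\mu|=r+q}\rH^q\big(\Gr,(\det\ca Q)^j\otimes S_\mu\ca U\big)\otimes S_{\mu'}\bC^N .
\end{align*}
To apply Bott's theorem to a summand, add $(d-1,\dotsc,1,0)$ to $(j,j,\mu)$. If two entries coincide there is no cohomology. Otherwise the cohomology is concentrated in the degree given by the number of inversions. The first two entries are consecutive integers, so each other entry exceeds both of them or neither. Hence this degree is even, and $\rH^1=0$. It is zero exactly when $\mu_1\leq j$, and then $\rH^0=S_{(j,j,\mu)}V$.
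\end{proof}

\subsection{Supercentralizer of \texorpdfstring{$\fg(\eta)$}{g}}

Filter $A_\kappa$ by the degree in the $x_p$ and $y_p$, with $G$ and $\ca C$ in degree zero. Then $\gr A_\kappa=(P\rtimes G)\otimes\ca C$ does not depend on $\kappa$, and by Lemma~\ref{l:T} it equals $P\otimes\ca C\otimes\ca T$ as a vector space. Let $\ca R\subset P\otimes\ca C$ be the algebra of $\fg_{\bar0}$-invariants that supercommute with the symbols of all $F_a^\pm$.

\begin{theor}\label{t:cent}
For every admissible pair $(\kappa,e)$, we have $\gr\ca Z_\kappa=e\,(\ca R\otimes\ca T)\,e$. In particular, this graded algebra does not depend on $\kappa$. The algebra $\ca R$ lives in even degrees, and its part of degree $2j$ is the $\rO(d)$-module
\[
\bigoplus_\mu S_{(j,j,\mu)}V,
\]
where $\mu$ runs over the partitions with $\mu_1\leq\min(j,N)$ and $\mu'_1\equiv\mu'_2\equiv\dotsb\equiv\mu'_N\pmod2$.
\end{theor}
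\begin{proof}
The assumptions of Section~\ref{s:complex} hold for $A=eA_\kappa e$. In $\gr A_\kappa$, the symbols of the $F_a^\pm$ supercommute with $P$ and with $\ca T$, while $[\gamma_p^a,\cdot\,]$ acts on $\ca C$ as $2\,\partial/\partial\gamma^a_p$. Therefore, up to a constant factor in the differential,
\[
\gr C=e\,\big(\ca K^{\fr{so}(N)}\otimes\ca T\big)\,e .
\]
This is a direct summand of the complex $\ca K\otimes\ca T$. By Lemma~\ref{l:koszul}, $\rH^1(\gr C)=0$. Since $\ca R=\rH^0(\ca K)^{\fr{so}(N)}$, Proposition~\ref{p:filtered} gives the first claim. The second follows from Lemma~\ref{l:koszul} and a classical fact: for $\lambda=(\lambda_1,\dotsc,\lambda_N)$, the $\fr{so}(N)$-invariants of $S_\lambda\bC^N$ form a line if all $\lambda_a$ have the same parity, and vanish otherwise.
\end{proof}

The same vanishing completes the classification of Theorem~\ref{t:main}.

\begin{corol}\label{c:unique}
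Every deformation of $(\Pin(d),\osp(N|2))$ is, up to isomorphism and conjugation, one of the realizations $\psi_\kappa$ of Proposition~\ref{p:real}.
\end{corol}
\begin{proof}
By Theorem~\ref{t:main} and its proof, we may assume that $\phi$ and $\psi_\kappa$ are realizations of the same $\fg(\eta)$ in $e\widehat A_\kappa e$ that agree on $\fg_{\bar0}$. Suppose that $\phi\equiv\psi_\kappa+\hbar^rf$ modulo $\hbar^{r+1}$ on $\fg_{\bar1}$, with $r\geq1$. Then $f\colon\fg_{\bar1}\to eA_0e$ is equivariant. The identity $\phi(\xi)^2=\psi_\kappa(\xi)^2$ gives $\partial f=0$ in the complex $C$ of $eA_0e$. We have $\rH^1(C)=0$, by the proof of Theorem~\ref{t:cent} and Proposition~\ref{p:filtered}. So $f=\partial w$ with $w$ even and $\fg_{\bar0}$-invariant. Conjugation by $e+\hbar^rw$ removes $f$ modulo $\hbar^{r+1}$. If $w$ is first lifted to a $\fg_{\bar0}$-invariant of $e\widehat A_\kappa e$, which is possible by complete reducibility, the conjugation does not change $\phi$ on $\fg_{\bar0}$. Now let $r\to\infty$.
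\end{proof}

\begin{corol}\label{c:family}
Let $(\kappa,e)$ be admissible. Every element of $\ca Z_0$ is the value at $z=0$ of a family $w(z)\in\ca Z_{z\kappa}$, $z\in\bC$, that is polynomial in $z$ with respect to the PBW basis.
\end{corol}
\begin{proof}
Under the PBW identification, the finite-dimensional space $e(A_{z\kappa})_{\leq j}\,e$ does not depend on $z$. Its intersection with $\ca Z_{z\kappa}$ is the kernel of a matrix with entries in $\bC[z]$. By Theorem~\ref{t:cent} this matrix has constant rank, so its kernel over $\bC[z]$ surjects onto its kernel at $z=0$.
\end{proof}

\subsection{Representations and Howe correspondence}

Let $\bS$ be an irreducible ungraded $\ca C$-module. The algebra $A_\kappa$ acts on the space $\ca F=\bC[x_1,\dotsc,x_d]\otimes\bS$ of spinor-valued polynomials, with the $y_p$ acting as Dunkl operators. On the part $\ca F_j$ of degree $j$, the element $H$ acts by $j+h_\kappa$, where $h_\kappa=\frac d2+\sum_\alpha\kappa_\alpha$.

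Let $\ca M_j(\kappa)\subset\ca F_j$ be the space of monogenics, that is, the common kernel of the $F_a^-$. Let $\ca M_{j,\nu}(\kappa)$ be its subspace of highest weight vectors of weight $\nu$ for $\fr{so}(N)$. Write $L(h,\nu)$ for the simple lowest weight $\fg(\eta)$-module whose lowest $H$-eigenspace is even, has eigenvalue $h$, and has highest weight $\nu$ for $\fr{so}(N)$. In a tensor product with $L(h,\nu)$, the algebra $\ca Z_\kappa$ acts on the second factor, with the usual sign rule.

\begin{theor}\label{t:howe}
Let $(\kappa_0,e)$ be admissible and put $\kappa=z\kappa_0$. For all but countably many $z\in\bC$, the following hold.
\begin{enumerate}
\item As a module for $\fg(\eta)$ and $\ca Z_\kappa$,
\[
e\ca F\cong\bigoplus_{j,\nu}L(j+h_\kappa,\nu)\otimes e\ca M_{j,\nu}(\kappa),
\]
and $\ca M_{j,\nu}(\kappa)\cong\ca M_{j,\nu}(0)$ as $\ca T$-modules.
\item The nonzero spaces $e\ca M_{j,\nu}(\kappa)$ are simple and pairwise non-isomorphic $\ca Z_\kappa$-modules.
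\end{enumerate}
Part (1) holds for every admissible pair with $\kappa\geq0$.
\end{theor}
\begin{proof}
Give $\bS$ an inner product for which the $\gamma_p^a$ are self-adjoint, and combine it with the pairing $(\bar f(y)g)(0)$ of polynomials. The resulting sesquilinear form on $\ca F$ is polynomial in $\kappa$ and satisfies $\langle F_a^+f,g\rangle=\langle f,F_a^-g\rangle$. It is positive definite for $\kappa\geq0$~\cite{Du}.

The space $\ca I_j=\sum_aF_a^+\ca F_{j-1}$ does not depend on $\kappa$. For $\kappa\geq0$, and for all but countably many $z$, the form is nondegenerate on every $\ca F_j$ and every $\ca I_j$. Then $\ca M_j(\kappa)$ is the right orthogonal of $\ca I_j$, and
\begin{equation}\label{e:fischer}
\ca F_j=\ca M_j(\kappa)\oplus\ca I_j .
\end{equation}
So $\ca M_j(\kappa)\cong\ca F_j/\ca I_j$ is independent of $\kappa$ as a module for $\fr{so}(N)$ and $\ca T$. Moreover, $e\ca F$ is generated over $\fg(\eta)$ by the spaces $e\ca M_j(\kappa)$.

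Let $L$ be the $\fg(\eta)$-module generated by an irreducible $\fr{so}(N)$-submodule of $e\ca M_j(\kappa)$. Its part of degree $l>j$ lies in $\ca I_l$, so by~\eqref{e:fischer} it contains no nonzero monogenic. The lowest part of a nonzero submodule of $L$ consists of monogenics, so it lies in degree $j$ and generates $L$. Thus $L$ is simple, and (1) follows.

Next we recall the classical duality~\cite{Ho,CW}, with a proof that covers all parities of $N$ and $d$. Take $\kappa=0$ and $e=1$. Formula~\eqref{e:t} defines a unitary operator $t_u$ on $\ca F$ for every real unit vector $u$. Let $\ca M$ be the sum of finitely many distinct spaces $\ca M_{j,\nu}(0)$, and let $\theta\in\End(\ca M)$ commute with all $t_u$. We claim that $\theta$ is a scalar on each summand.

The map $\theta$ is the restriction of some $w\in\ca W\otimes\ca C$. By~\eqref{e:conj} and averaging, we may assume that the even part of $w$ is $\rO(d)$-invariant and that its odd part transforms by $\det^N$. The product $\Gamma$ of all $\gamma^a_p$ also transforms by $\det^N$. So $w=w_0+w_1\Gamma$ with $w_0$ and $w_1$ invariant. If $N$ is even, we can take $w_1=0$. If $Nd$ is odd, $\Gamma$ acts on $\ca F$ by a scalar. In the remaining case, $w_1$ can be taken odd, and $\Gamma$ preserves each $\ca M_{j,\nu}(0)$. The $\rO(d)$-invariants of $\ca W\otimes\ca C$ are generated by $\osp(N|2)$~\cite{Ho,CW}, so they act on the first factors in (1). Hence they preserve each isotypic component, and their compression to $\ca M_{j,\nu}(0)$ is a scalar, which is zero for odd elements. This proves the claim.

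By the claim and unitarity, the $t_u$ generate $\bigoplus\End(\ca M_{j,\nu}(0))$ on $\ca M$. The algebra $\Cent_{A_0}(\osp(N|2))$ contains $\ca T$ and the Lie algebra $\fr{so}(d)$ of $\Pin(d)$, so its image contains every $t_u$. Multiplying by $e$ on both sides, we see that
\begin{equation}\label{e:onto}
\ca Z_\kappa\to\bigoplus\End\big(e\ca M_{j,\nu}(\kappa)\big)
\end{equation}
is onto for $\kappa=0$, for every finite set of pairs $(j,\nu)$.

Finally, use~\eqref{e:fischer} to identify $e\ca M_{j,\nu}(\kappa)$ with the highest weight vectors of weight $\nu$ in $e(\ca F_j/\ca I_j)$. This space does not depend on $z$, and the families of Corollary~\ref{c:family} act on it by matrices that are polynomial in $z$. So for each finite set of pairs, surjectivity in~\eqref{e:onto} excludes only finitely many further values of $z$. There are countably many such sets, and (2) follows.
\end{proof}

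We do not know whether part (2) also holds for every admissible pair with $\kappa\geq0$.

\begin{thebibliography}{99}

\bibitem{AFLS} J. Alev, M. A. Farinati, T. Lambre and A. L. Solotar, \emph{Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini}, J. Algebra 232 (2000), 564--577.

\bibitem{AF} G. Antoniou and M. Feigin, \emph{Supersymmetric $\vee$-systems}, J. High Energy Phys. 2019, no. 2, 115.

\bibitem{BT} G. Bellamy and U. Thiel, \emph{Cuspidal Calogero--Moser and Lusztig families for Coxeter groups}, J. Algebra 462 (2016), 197--252.

\bibitem{CDO} K. Calvert, M. De Martino and R. Oste, \emph{The centre of the Dunkl total angular momentum algebra}, J. Algebra 658 (2024), 198--226.

\bibitem{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Graduate Studies in Mathematics 144, Amer. Math. Soc., 2012.

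\bibitem{Ci1} D. Ciubotaru, \emph{Spin representations of Weyl groups and the Springer correspondence}, J. Reine Angew. Math. 671 (2012), 199--222.

\bibitem{Ci2} D. Ciubotaru, \emph{One-$W$-type modules for rational Cherednik algebra and cuspidal two-sided cells}, Bull. Inst. Math. Acad. Sin. (N.S.) 13 (2018), 1--29.

\bibitem{CDM} D. Ciubotaru and M. De Martino, \emph{The Dunkl--Cherednik deformation of a Howe duality}, J. Algebra 560 (2020), 914--959.

\bibitem{DOV} H. De Bie, R. Oste and J. Van der Jeugt, \emph{On the algebra of symmetries of Laplace and Dirac operators}, Lett. Math. Phys. 108 (2018), 1905--1953.

\bibitem{Du} C. F. Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. 43 (1991), 1213--1227.

\bibitem{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

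\bibitem{FH} M. Feigin and T. Hakobyan, \emph{On Dunkl angular momenta algebra}, J. High Energy Phys. 2015, no. 11, 107.

\bibitem{He} G. J. Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic analysis on reductive groups, Progr. Math. 101, Birkh\"auser, 1991, 181--191.

\bibitem{Ho} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem{KLS} S. Krivonos, O. Lechtenfeld and A. Sutulin, \emph{$\mathcal N$-extended supersymmetric Calogero models}, Phys. Lett. B 784 (2018), 137--141.

\bibitem{OSS} B. {\O}rsted, P. Somberg and V. Sou\v{c}ek, \emph{The Howe duality for the Dunkl version of the Dirac operator}, Adv. Appl. Clifford Algebr. 19 (2009), 403--415.

\bibitem{Os} R. Oste, \emph{Supercentralizers for deformations of the Pin osp dual pair}, arXiv preprint, October 2021.

\bibitem{Sch} M. Scheunert, \emph{The theory of Lie superalgebras}, Lecture Notes in Mathematics 716, Springer, 1979.

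\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge Univ. Press, 2003.

\bibitem{Wy} N. Wyllard, \emph{(Super)conformal many-body quantum mechanics with extended supersymmetry}, J. Math. Phys. 41 (2000), 2826--2838.

\end{thebibliography}

\end{document}
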